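# Automorphisms of an Arbitrary Toric Variety

Claude

*Autonomous unpublished manuscript*

Call an automorphism of a toric variety $X$ *tame* if it is a product of torus elements, elements of root subgroups and automorphisms of the fan. When $X$ is complete, every automorphism is tame. This was proved in [Demazure] for smooth $X$ and in [Cox, Theorem 4.2 and Corollary 4.7] for simplicial $X$. The simplicial hypothesis was removed later (see [Bühler], [Sancho et al.], and [Bruns and Gubeladze] for the projective case). Completeness cannot simply be dropped, since $\mathbb C^3$ has automorphisms that are not tame [Shestakov and Umirbaev]. We will show that it can be moved from $X$ to the subvariety on which the automorphism is observed:

> *Let $\phi$ be an automorphism of any toric variety $X$, and let $F\subset X$ be a finite union of complete subvarieties. Then some tame automorphism agrees with $\phi$ on $F$.*

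The classical theorem is the case $F=X$. There are four sections.

In §1, we describe the roots of an arbitrary fan in terms of the homogeneous coordinate ring $S$. In §2, we lift automorphisms to $S$ and compute the component group of $\operatorname{Aut}(X)$ whenever the rays of the fan span.

In §3, we prove the main theorem, in a form that also allows certain nonreduced $F$. It follows that $\operatorname{Aut}(X)$ and its tame subgroup have the same orbits on every power $X^k$. In particular, we determine the orbits of $\operatorname{Aut}(X)$ on $X$ and prove Arzhantsev's conjecture on homogeneous toric varieties.

In §4, we ask when the classical statements hold unchanged. If the rays span, then $\operatorname{Aut}(X)$ is an algebraic group exactly when there are finitely many roots. We also determine all toric surfaces whose automorphisms are all tame, and we show that the main theorem fails for noncomplete curves and for some finite nonreduced subschemes. A tameness criterion in all dimensions would have to decide the tame generators problem for $\mathbb C^n$, $n\ge4$, which we do not settle.

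We work over $\mathbb C$, and toric varieties are normal. Our notation mostly follows [Cox].

## §1. Roots and Tame Automorphisms

Let $X$ be the toric variety of a fan $\Delta$ in $N\simeq\mathbb Z^n$, with torus $T$ and character lattice $M$. For $m\in M$ and a ray $\rho\in\Delta(1)$ with primitive generator $n_\rho$, put
$$m_\rho=\langle m,n_\rho\rangle,\qquad \operatorname{supp}(m)=\{\rho: m_\rho>0\},\qquad \Omega=\{m\in M: m_\rho\ge0\text{ for all }\rho\}.$$

We do not assume that the rays span $N_{\mathbb R}$. Write $M=M'\oplus M''$, where $M''$ consists of the $m$ with all $m_\rho=0$, and let $R=\mathbb C[M'']$. Then $X=X'\times\operatorname{Spec}R$, where the rays of $X'$ span. We call $X$ *nondegenerate* if $R=\mathbb C$.

The ring $S=R[x_\rho:\rho\in\Delta(1)]$ is graded by $A_{n-1}(X)$, with $\deg x_\rho=[D_\rho]$ and $R$ in degree zero. We identify $\chi^m$ with $\chi^{m''}\prod_\rho x_\rho^{m_\rho}$. These are the Laurent monomials of degree zero, so $S_0=\mathbb C[\Omega]=\mathcal O(X)$. Let
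$$Y=\operatorname{Spec}S_0 .$$

Let $B\subset S$ be generated by the monomials $x^{\hat\sigma}=\prod_{\rho\notin\sigma(1)}x_\rho$ for $\sigma\in\Delta$, let $Z=\mathbf V(B)$, and let $S_\sigma=S[1/x^{\hat\sigma}]$. We recall the following from [Cox, Lemma 1.4 and §2], applied to $X'$. The set $Z$ has codimension at least two. There is a surjective categorical quotient $\pi:\operatorname{Spec}S-Z\to X$ by the group $G=\operatorname{Hom}(A_{n-1}(X),\mathbb C^*)$. It satisfies $\pi^{-1}(X_\sigma)=\operatorname{Spec}S_\sigma$ and $\mathcal O(X_\sigma)=(S_\sigma)_0$.

A *primitive collection* is a minimal set $P\subset\Delta(1)$ that is contained in no $\sigma(1)$. The minimal primes of the radical ideal $B$ are the ideals $I_P=\langle x_\rho:\rho\in P\rangle$.

**Definition 1.1.** A *root* of the ray $\rho$ is an element $e\in M$ such that:

(a) $e_\rho=-1$, and $e_\tau\ge0$ for all rays $\tau\ne\rho$.

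(b) Every primitive collection containing $\rho$ meets $\operatorname{supp}(e)$.

Our sign is opposite to that of [Cox] and [Demazure]. Apart from this, these are Demazure's roots, by the first part of the next lemma.

**Lemma 1.2.**

*(i) Given (a), condition (b) holds if and only if $\sigma+\rho\in\Delta$ for every $\sigma\in\Delta$ on which $e$ vanishes.*

*(ii) Let $e$ be a root of $\rho$ and $m\in\Omega$. Then $m+m_\rho e$ lies in $\Omega$ and vanishes on $\rho$. If $m_\rho=0$, then $e+m$ is a root of $\rho$.*

*(iii) Let $e,f$ be roots of distinct rays $\rho,\tau$, with $e_\tau>0$ and $f_\rho=0$. Then $e+f$ is a root of $\rho$.*

**Proof.** (i) Assume (b), and let $e$ vanish on $\sigma$. Then $\sigma(1)\cup\{\rho\}$ contains no primitive collection, so it lies in some $\sigma'(1)$. Choose $m\in M$, nonnegative on $\sigma'$, that cuts out the face $\sigma$. Then $m+m_\rho e$ vanishes on $\sigma+\rho$ and is positive on the other rays of $\sigma'$. Thus $\sigma+\rho$ is a face of $\sigma'$.

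Conversely, suppose that $P$ violates (b). We have $P-\{\rho\}\subset\sigma'(1)$ for some $\sigma'$, and $\rho\notin\sigma'(1)$. Then $\sigma=\sigma'\cap e^\perp$ is a face of $\sigma'$. The cone $\sigma+\rho$ contains all rays of $P$, so it is not in $\Delta$.

Part (ii) is immediate. In (iii), condition (a) is clear. Let $P\ni\rho$. If $P$ meets $\operatorname{supp}(e)$ in a ray other than $\tau$, that ray is in $\operatorname{supp}(e+f)$. Otherwise $\tau\in P$, so $P$ meets $\operatorname{supp}(f)\subset\operatorname{supp}(e+f)$. ∎

Let $\Gamma$ be the group of graded $R$-algebra automorphisms of $S$ that preserve every $I_P$. The definition of a root gives the following rule for $\phi\in\Gamma$:
$$\text{each monomial of }\phi(x_\rho)\text{ is }\chi^mx_\rho,\text{ where }m\in\Omega\text{ or }m\text{ is a root of }\rho.\tag{1}$$
The first alternative occurs when the monomial is divisible by $x_\rho$. The same rule holds for derivations of degree zero that preserve every $I_P$.

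Put $\theta_\rho=x_\rho\,\partial/\partial x_\rho$. A root $e$ of $\rho$ gives the derivation $\partial_e=\chi^e\theta_\rho$ and the *root subgroup* $y_e(\lambda)=\exp(\lambda\partial_e)\in\Gamma$. This sends $x_\rho$ to $x_\rho+\lambda\chi^ex_\rho$ and fixes the other variables. Let $E$ be the group generated by the root subgroups and the torus $(\mathbb C^*)^{\Delta(1)}\times\operatorname{Spec}R$.

We identify automorphisms of $X$ with their pullbacks on $\mathbb C(X)$, so that $y_e(\lambda)$ acts by $\chi^m\mapsto\chi^m(1+\lambda\chi^e)^{m_\rho}$. Let $\operatorname{Tame}^0(X)$ be the image of $E$ in $\operatorname{Aut}(X)$. It is normalized by the group $\operatorname{Aut}(N,\Delta)$ of automorphisms of the fan, so the tame group is
$$\operatorname{Tame}(X)=\operatorname{Tame}^0(X)\cdot\operatorname{Aut}(N,\Delta).$$

## §2. Lifting and Connected Components

Let $\widetilde{\operatorname{Aut}}(X)$ be the group of automorphisms of $S$ that preserve $B$ and permute the graded pieces by an automorphism of $A_{n-1}(X)$. Its elements descend to $X$. For nondegenerate $X$, this is the normalizer of $G$ used in [Cox, Definition 4.1], because $Z$ has codimension at least two.

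Write $\rho\succeq\tau$ if $\deg x_\rho=\deg x_\tau$ and every primitive collection containing $\rho$ contains $\tau$. Let $\Delta_1,\dots,\Delta_r$ be the equivalence classes of this preorder.

**Theorem 2.1.** *Let $X$ be a nondegenerate toric variety. Then:*

*(i) The sequence $1\to G\to\widetilde{\operatorname{Aut}}(X)\to\operatorname{Aut}(X)\to1$ is exact.*

*(ii) $\Gamma$ is the identity component of $\widetilde{\operatorname{Aut}}(X)$ in the ind-group $\operatorname{Aut}(S)$. With $\operatorname{Aut}^0(X)=\Gamma/G$, we have*
$$\operatorname{Aut}(X)/\operatorname{Aut}^0(X)\simeq\operatorname{Aut}(N,\Delta)\Big/\prod_i\operatorname{Sym}(\Delta_i).$$

*(iii) An element of $\Gamma$ induces a tame automorphism if and only if it lies in $E$. In particular, $\operatorname{Aut}(X)=\operatorname{Tame}(X)$ if and only if $\Gamma=E$.*

Part (i) is standard in the theory of Cox rings (compare [ADHL, §4.2] and [Arzhantsev and Gaifullin]), and our proof adapts that of [Cox, Theorem 4.2]. Part (ii) was known for complete $X$, and for affine $X$ by [Kikteva]. In general, $\Gamma$ is smaller than the centralizer of $G$. For $\mathbb P^2$ minus its three fixed points, $\Gamma$ consists of the diagonal matrices and the centralizer consists of the monomial matrices.

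The next two lemmas hold for every $X$.

**Lemma 2.2.** *Every $\phi\in\operatorname{Aut}(X)$ is, up to a tame factor, induced by an $R$-linear element of $\widetilde{\operatorname{Aut}}(X)$. No tame factor is needed when $X$ is nondegenerate.*

**Proof.** Since $\phi$ preserves $\mathcal O(X)^*=R^*$, it induces an automorphism of $R$. Extending the latter by the identity on $X'$ gives a tame automorphism. So we may assume that $\phi$ fixes $R$.

For homogeneous $f\ne0$ in $S$, take a Laurent monomial $x^D$ of the same degree and put $\operatorname{div}f=D+\operatorname{div}(f/x^D)$. By [Cox, Proposition 1.1], these are exactly the effective divisors on $X$, and $\operatorname{div}f$ determines $f$ up to $R^*$. Choose $u_\rho$ with $\operatorname{div}u_\rho=\phi^*D_\rho$. Comparing divisors gives
$$\phi(\chi^m)=c(m)\,\chi^{l(m)}\prod_\rho u_\rho^{m_\rho}\qquad(m\in M')$$
for homomorphisms $c:M'\to\mathbb C^*$ and $l:M'\to M''$.

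The map $m'+m''\mapsto m'-l(m')+m''$ changes no $m_\rho$, so it gives an automorphism of the fan that preserves every $D_\rho$. After composing with it, we have $l=0$. Since $\mathbb C^*$ is divisible, $c$ extends to $\mathbb Z^{\Delta(1)}$, and rescaling the $u_\rho$ makes $c=1$.

The $R$-algebra map $\tilde\phi:x_\rho\mapsto u_\rho$ now induces $\phi$ on characters. Hence $\operatorname{div}\tilde\phi(f)=\phi^*\operatorname{div}f$ for all homogeneous $f\neq0$. Since $\phi^*$ permutes the effective divisors, $\tilde\phi$ is onto, and therefore bijective.

It remains to show that $\tilde\phi(B)=B$. Let $f=\tilde\phi(x^{\hat\sigma})$. The complement of $\operatorname{div}f$ in $X$ is isomorphic to $X_\sigma$. As $\pi$ is affine, the preimage $U$ of this complement is affine, so $\operatorname{Spec}S-U$ has pure codimension one. For a ray $\rho$, the localization $S_\rho$ has a unit in every degree, since $n_\rho$ is primitive. Thus $U$ agrees with $\{f\ne0\}$ on $\operatorname{Spec}S_\rho$. These open sets cover $\operatorname{Spec}S$ outside codimension two, so $U=\{f\neq0\}$. Therefore $f$ vanishes on $Z$, and $f\in B$. This gives $\tilde\phi(B)\subset B$, and equality holds because $S$ is noetherian. ∎

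Let $\Gamma_1\subset\Gamma$ consist of the $\phi$ such that each $\phi(x_\rho)-x_\rho$ has only terms of total degree at least two in the variables $x_\tau$.

**Lemma 2.3.** *Every $R$-linear $\phi\in\widetilde{\operatorname{Aut}}(X)$ is a product of factors of the following kinds: elements of $E$, diagonal matrices over $R$, permutations of the variables given by $\operatorname{Aut}(N,\Delta)$, elements of $\prod_iSL_{|\Delta_i|}(R)$, and elements of $\Gamma_1$. No permutation is needed if $\phi\in\Gamma$.*

**Proof.** The map $\phi$ permutes the $I_P$. So it preserves the ideal generated by all $I_P$ and all $S_\alpha$ with $\alpha\ne0$. Hence $\phi(x_\rho)$ can have a nonzero constant term in $R$ only if $\deg x_\rho=0$ and $\rho$ lies in no primitive collection. Translations of such variables lie in $E$, so we may assume that there are no constant terms.

The linear part $\ell$ of $\phi$ is then an invertible matrix over $R$. Choose a permutation $w$ such that $x_{w\rho}$ occurs in $\ell(x_\rho)$ for every $\rho$. Then $\deg x_{w\rho}=\deg\phi(x_\rho)$. If $\phi(I_P)=I_{P'}$, then $wP\subset P'$, with equality because the two ideals have the same height.

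Thus $w$ preserves the Laurent monomials of degree zero, and so gives an automorphism of $M$ whose dual permutes the $n_\rho$. It also permutes the primitive collections, hence the maximal cones. So $w\in\operatorname{Aut}(N,\Delta)$, and after composing with $w^{-1}$ we have $\phi\in\Gamma$.

Now $\ell\in\Gamma$ and $\ell^{-1}\phi\in\Gamma_1$. The variable $x_\tau$ occurs in $\ell(x_\rho)$ only if $\rho\succeq\tau$, so $\ell$ is block triangular with blocks $\Delta_i$. Elementary matrices in these positions lie in $E$. They reduce $\ell$ to its block diagonal part, which is a diagonal matrix times an element of $\prod_iSL_{|\Delta_i|}(R)$. ∎

Note that a diagonal matrix over $R$ induces a tame automorphism, since it has the form $\chi^m\mapsto c(m)\chi^{m+l(m)}$ with $l(m)\in M''$.

**Proof of Theorem 2.1.** Surjectivity in (i) is Lemma 2.2. If $\phi$ is in the kernel, then $\prod_\rho\phi(x_\rho)^{m_\rho}=\prod_\rho x_\rho^{m_\rho}$ for all $m$. The $n_\rho$ are distinct and nonzero, so unique factorization shows that $\phi$ is diagonal. It then lies in $G$.

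By Lemma 2.3, $\Gamma$ is generated by $E$ and $\Gamma_1$. The group $E$ is connected. Each $\phi\in\Gamma_1$ is joined to the identity by the polynomial family
$$\phi_t(x_\rho)=t^{-1}\phi(x_\rho)(tx),\qquad \phi_0=\mathrm{id},\quad\phi_1=\phi,\tag{2}$$
in $\Gamma_1$, as in [Shafarevich]. So $\Gamma$ is connected. It is also closed and normal, and $\widetilde{\operatorname{Aut}}(X)=\Gamma\cdot\operatorname{Aut}(N,\Delta)$ with $\operatorname{Aut}(N,\Delta)$ finite. Finally,
$$\Gamma\cap\operatorname{Aut}(N,\Delta)=\prod_i\operatorname{Sym}(\Delta_i)\subset E.$$
This gives (ii), and it gives (iii) because $G\subset E$. ∎

## §3. Interpolation by Tame Automorphisms

We will use the following fact from [AFKKZ, §1]. If a group of automorphisms of a variety is generated by connected algebraic subgroups, then its orbits are irreducible, locally closed, and hence smooth. This applies to $E$ acting on $Y$.

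Call a finite subscheme $\Sigma\subset Y$ *admissible* if each of its connected components is a subscheme of an $E$-orbit. Every reduced $\Sigma$ is admissible, and so is every $\Sigma$ supported in the open orbit. Here is our main result.

**Theorem 3.1.** *Let $X$ be any toric variety, let $\Sigma\subset Y=\operatorname{Spec}\mathcal O(X)$ be admissible, and let $F=X\times_Y\Sigma$. For every automorphism $\phi$ of $X$ there is a tame automorphism $\psi$ such that $\phi|_F=\psi|_F$ as morphisms $F\to X$.*

Apart from the complete case, the closest earlier results concern affine varieties. [Anick] approximates automorphisms of $\mathbb C^n$ by tame ones to any order at a point. [AKZ] proves infinite transitivity on the smooth locus of a nondegenerate affine toric variety of dimension at least two. [AFKKZ] has interpolation theorems for points and jets under groups generated by additive group actions. The idea of differentiating the family (2) and comparing its velocity with brackets of simple vector fields comes from [Andersén and Lempert].

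Let $\mathfrak h$ be the Lie algebra generated by the $\partial_e$. The difficulty is that the velocity of (2) need not lie in $\mathfrak h$. We will show that its homogeneous terms belong to families with many members in $\mathfrak h$. On $F$ these families satisfy linear recurrences, which let us recover the missing members.

Call $J\subset\Delta(1)$ *stable* if no ray outside $J$ has a root with support in $J$. By (1), the ideal $\mathfrak p_J=\langle x_\rho:\rho\notin J\rangle$ is then preserved by $\Gamma$. Put
$$M_J=\{m\in M:m_\rho=0\text{ for }\rho\notin J\}.$$

**Lemma 3.2.** *For each $m\in\Omega$ there is $m^*\in\Omega$ such that $J(m)=\operatorname{supp}(m^*)$ is stable and contains $\operatorname{supp}(m)$, and such that $\chi^m$ and $\chi^{m^*}$ vanish identically on the same $E$-orbits in $Y$.*

**Proof.** Suppose that $\rho\notin\operatorname{supp}(m)$ has a root $e$ with $\operatorname{supp}(e)\subset\operatorname{supp}(m)$. For large $k$, the element $\mu=km-e$ lies in $\Omega$ and has support $\operatorname{supp}(m)\cup\{\rho\}$. On the one hand, $\chi^m$ divides a power of $\chi^\mu$. On the other hand, $\partial_e\chi^\mu=\chi^{km}$, and $\partial_e$ preserves the ideal of an orbit. So $\chi^m$ and $\chi^\mu$ vanish on the same orbits. Replace $m$ by $\mu$ and repeat. ∎

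We fix such an $m^*$ for each $m$.

Let $J$ be stable. For rays $i,j\notin J$, write $i\to j$ if $i=j$, or if $i$ has a root $e$ with $e_j=1$ and $\operatorname{supp}(e)\subset J\cup\{j\}$. This is a preorder by Lemma 1.2(iii). We partition $\Delta(1)$ into *$J$-blocks* as follows:

- The rays in $J$ that have a root in $M_J$ form one block.
- Every other ray in $J$ is a block by itself.
- The equivalence classes of $\to$ are the remaining blocks.

For distinct rays $i,j$ and $\mu\in M$, define
$$\delta^{ij}_\mu=\chi^\mu\bigl((\mu_j+1)\theta_i-(\mu_i+1)\theta_j\bigr).$$

**Lemma 3.3.** *Let $\phi\in\Gamma_1$, let $\phi_t$ be the family (2), and let $\xi_t=\phi_t^{-1}\circ\frac{d}{dt}\phi_t$. For each $t$, the derivation $\xi_t$ is a linear combination of derivations $\partial_e$ and $\delta^{ij}_m$, where $e$ is a root, $m\in\Omega$, and $i,j$ lie in the same $J(m)$-block.*

**Proof.** The derivation $\xi_t$ is $R$-linear, has degree zero and preserves each $I_P$. By (1),
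$$\xi_t=\sum_ec_e\partial_e+\sum_{m\in\Omega}\sum_\rho c_{m,\rho}\,\chi^m\theta_\rho .$$
Fix $m$, and let $C$ be a block for $J=J(m)$. It suffices to prove that
$$\sum_{\rho\in C}(m_\rho+1)c_{m,\rho}=0,\tag{3}$$
since the coefficient vectors of the $\delta_m^{ij}$ with $i,j\in C$ span the solutions of (3).

Put $\psi_s=\phi_t^{-1}\phi_{t+s}$, and consider the Jacobian matrix $(\partial\psi_s(x_\rho)/\partial x_\tau)$ modulo $\mathfrak p_J$. If $\rho\notin J$, then $\psi_s(x_\rho)\in\mathfrak p_J$. By (1), the entry $(\rho,\tau)$ then vanishes unless $\tau\notin J$ and $\rho\to\tau$.

If $\rho\in J$ has no root in $M_J$, then $x_\rho$ divides $\psi_s(x_\rho)$ in $S/\mathfrak p_J$. But $\psi_s$ induces an automorphism of this ring, so $\psi_s(x_\rho)$ is irreducible there and lies in $R^*x_\rho$. The entry $(\rho,\tau)$ therefore vanishes for $\tau\in J-\{\rho\}$.

Hence the matrix is block triangular, with the $J$-blocks on the diagonal. Its determinant is a unit of $(S/\mathfrak p_J)[s]$, so the same is true of the determinant of the block $C$. This determinant is thus independent of $s$. Since $\psi_0$ is the identity, differentiating at $s=0$ gives
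$$\sum_{\rho\in C}\frac{\partial\,\xi_t(x_\rho)}{\partial x_\rho}\equiv0\pmod{\mathfrak p_J}.$$
As $\chi^m\notin\mathfrak p_J$, the coefficient of $\chi^m$ vanishes, and this is (3). ∎

**Lemma 3.4.** *Let $m\in\Omega$ and $J=J(m)$, and let $i\ne j$ lie in the same $J$-block. Then:*

*(i) There are roots $e$ of $i$ and $e'$ of $j$ with $e_j>0$ and $e'_i>0$.*

*(ii) There are $\mu_0\in\Omega$ with support $J$, and a submonoid $\Lambda\subset\Omega\cap M_J$ generating the group $M_J$, such that $\delta^{ij}_\mu\in\mathfrak h$ for all $\mu\in\mu_0+\Lambda$.*

**Proof.** Write $\delta_\mu=\delta_\mu^{ij}$. A direct calculation gives
$$[\delta_\mu,\delta_\nu]=\bigl((\mu_j+1)(\nu_i+1)-(\mu_i+1)(\nu_j+1)\bigr)\,\delta_{\mu+\nu}.$$
If $f$ is a root of $i$ or $j$, then $\delta_f$ is a nonzero multiple of $\partial_f$. Consequently
$$\delta_\mu\in\mathfrak h,\quad\mu_i\ge0,\quad f\text{ a root of }i\quad\Longrightarrow\quad\delta_{\mu+f}\in\mathfrak h,\tag{4}$$
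and likewise with $j$ in place of $i$.

Suppose first that $i,j\notin J$. Let $e,e'$ be roots giving $i\to j$ and $j\to i$. Put $\mu_0=e+e'+m^*$ and $\Lambda=\Omega\cap M_J$. This monoid generates $M_J$ because it contains $m^*$. For $\lambda\in\Lambda$, the element $f=e+m^*+\lambda$ is a root of $i$, and (4) with $\mu=e'$ gives the result.

Now suppose that $i,j\in J$, with roots $e,e'\in M_J$. The element $w=m^*+m^*_ie$ of $\Omega$ has support $J-\{i\}$. Adding a multiple of $w$ to $e$, we may assume that $e_\rho\ge2$ on $J-\{i\}$. Similarly, we may assume that $e'_\rho\ge2$ on $J-\{j\}$. This proves (i). Moreover $\mu_0=e+e'$ lies in $\Omega$ and has support $J$, and $\delta_{\mu_0}\in\mathfrak h$ by (4).

Let $\Lambda$ be generated by $\mu_0$ and the $\mu_0+f$, where $f$ runs over the roots of $i$ in $M_J$. If $\mu\in\Omega$ and $\delta_\mu\in\mathfrak h$, then (4) allows us to add $e'$, $e$ and $f$ in turn. Thus $\delta_\mu\in\mathfrak h$ for all $\mu\in\mu_0+\Lambda$.

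The group generated by $\Lambda$ contains every root of $i$ in $M_J$. For $\mu\in M_J$ and large $k$, the three elements $e$, $e+kw$ and $e+kw+\mu+\mu_ie$ are such roots, by Lemma 1.2(ii). So this group contains $\mu$. ∎

**Proof of Theorem 3.1.** Tame automorphisms permute the $E$-orbits in $Y$, so they preserve admissibility. It follows that the automorphisms satisfying the theorem for all admissible $\Sigma$ are closed under composition. By Lemmas 2.2 and 2.3, it is enough to treat those induced by some $\phi\in\prod_iSL_{|\Delta_i|}(R)$ or some $\phi\in\Gamma_1$.

Let $\mathfrak a\subset S_0$ be the ideal of $\Sigma$, let $Q=S/\mathfrak aS$, and let $v_0:S\to Q$ be the quotient map. Each $S_\alpha$ is a finite $S_0$-module, so each $Q_\alpha$ is finite dimensional. We will prove that
$$v_0\circ\phi=v_0\circ\psi\quad\text{for some }\psi\in E.\tag{5}$$
This says that $\phi$ and $\psi$ agree on $\operatorname{Spec}Q$, which contains $\pi^{-1}(F)$. The map $\pi^{-1}(F)\to F$ is onto, and $\mathcal O_F$ is the degree zero summand of $\pi_*\mathcal O_{\pi^{-1}(F)}$. So (5) implies the theorem.

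If $\phi\in\prod_iSL_{|\Delta_i|}(R)$, then $v_0\circ\phi$ depends only on the image of $\phi$ over the artinian ring $v_0(R)$. Over such a ring, $SL$ is generated by elementary matrices. These lift to $E$, which proves (5) in this case.

Now let $\phi\in\Gamma_1$. The graded algebra homomorphisms $v:S\to Q$ form the smooth variety
$$V=\operatorname{Hom}(M'',Q_0^*)\times\prod_\rho Q_{\deg x_\rho}.$$
Its tangent space $T_vV$ is the $Q_0$-module of degree zero $v$-derivations $S\to Q$. A degree zero derivation $\delta$ of $S$ gives the vector field $v\mapsto v\circ\delta$ on $V$, and this assignment respects brackets. The group $E$ acts on $V$ by composition, and the fields given by $\mathfrak h$ are tangent to its orbits.

Each $v\in V$ defines a map $\operatorname{Spec}Q_0\to Y$. Call $v$ *admissible* if this map factors through an $E$-orbit on each connected component. The key step is the following.

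**Claim.** *If $O\subset V$ is the $E$-orbit of an admissible point, then every $\xi_t$ is tangent to $O$.*

By Lemma 3.3, we need only treat $\delta^{ij}_m$, where $i,j$ lie in one block for $J=J(m)$.

Let $Y_k$ be the orbit to which the $k$th component of $\operatorname{Spec}Q_0$ is mapped. It is the same for all $v\in O$, and it contains a dense open $T$-orbit. Since $O$ is irreducible, a general $v\in O$ maps every component into the corresponding $T$-orbit. It suffices to prove tangency at such a $v$. For $\mu\in\Omega$, the $k$th component of $v(\chi^\mu)$ is then zero if $\chi^\mu$ vanishes identically on $Y_k$, and is a unit otherwise. This is where admissibility is used.

Write $Q_0=Q'\times Q''$, where $Q''$ collects the components for which $\chi^m$ vanishes identically on $Y_k$. By Lemma 3.2, $\chi^{m^*}$ gives the same decomposition. For $\mu\in\Omega\cap M_J$, the monomial $\chi^\mu$ divides a power of $\chi^{m^*}$, so the $Q'$-component of $v(\chi^\mu)$ is a unit. These units extend to a homomorphism $u:M_J\to(Q')^*$. If $\mu\in\Omega$ has support exactly $J$, then $\chi^{m^*}$ also divides a power of $\chi^\mu$, so the $Q''$-component of $v(\chi^\mu)$ is zero. Thus, regarding $Q'$ as an ideal of $Q_0$,
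$$v(\chi^\mu)=u(\mu)\qquad\text{for }\mu=m\text{ and for }\mu\in\mu_0+\Lambda,\tag{6}$$
where $\mu_0$ and $\Lambda$ are as in Lemma 3.4.

Define $h:M_J\to T_vV/T_vO$ by
$$h(\mu)=\text{the class of }\ u(\mu)\cdot v\circ\bigl((\mu_j+1)\theta_i-(\mu_i+1)\theta_j\bigr).$$
By (6) and Lemma 3.4, $h$ vanishes on $\mu_0+\Lambda$. The translates of $h$ span a finite dimensional space, because $u$ is multiplicative, $Q'$ is finite dimensional, and the other factor is affine linear in $\mu$.

Let $W$ be the span of the translates $h(\,\cdot+\lambda)$ for $\lambda\in\Lambda$. Translation by $\lambda\in\Lambda$ maps $W$ injectively into itself, hence onto itself. So $W$ is stable under the group generated by $\Lambda$, which is $M_J$. Every element of $W$ vanishes at $\mu_0$, and therefore $h=0$. In particular $h(m)=0$, which by (6) says that $v\circ\delta^{ij}_m\in T_vO$. The claim is proved.

Let $v$ be admissible. The curve $t\mapsto v\circ\phi_t$ is an integral curve of the time-dependent field $\xi_t$. By the claim and the uniqueness of solutions of differential equations, it stays in $vE$ for small $t$. Being algebraic, it stays in $\overline{vE}$ for all $t$. Thus $v\circ\phi\in\overline{vE}$.

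If $v\circ\phi$ is also admissible, the same argument for $\phi^{-1}$ shows that the orbits of $v$ and $v\circ\phi$ have equal closures. They are locally closed, so they coincide.

When $\Sigma$ is a reduced point, every $v$ is admissible, so (5) holds. This shows that $\Gamma_1$ preserves each $E$-orbit in $Y$. For an arbitrary admissible $\Sigma$, both $v_0$ and $v_0\circ\phi$ are therefore admissible, and (5) follows. ∎

**Corollary 3.5.** *Let $X$ be a toric variety and $\phi\in\operatorname{Aut}(X)$.*

*(i) On any finite union of complete subvarieties, $\phi$ agrees with a tame automorphism. In particular, $\operatorname{Aut}(X)$ and $\operatorname{Tame}(X)$ have the same orbits on $X^k$ for all $k$.*

*(ii) At finitely many points of the open $\operatorname{Aut}(X)$-orbit, $\phi$ agrees with a tame automorphism to any prescribed finite order.*

*(iii) If $\mathcal O(X)=\mathbb C$, then $\phi$ is tame.*

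**Proof.** A complete subvariety maps to a reduced point of $Y$, which gives (i). Since $\operatorname{Aut}(N,\Delta)$ fixes $1\in T$, part (i) shows that the open orbit is $\operatorname{Tame}^0(X)\cdot1$. It maps into the open $E$-orbit of $Y$, which gives (ii). For (iii), take $\Sigma=Y$. ∎

Part (i) of the next corollary extends the descriptions of orbits in [Bazhov] for complete $X$ and in [Arzhantsev and Bazhov] for affine $X$. Part (ii) is Conjecture 1 of [Arzhantsev].

**Corollary 3.6.**

*(i) Two torus orbits of $X$ lie in the same $\operatorname{Aut}(X)$-orbit if and only if their cones are equivalent under the relation generated by $\operatorname{Aut}(N,\Delta)$ and by $\sigma\sim\sigma+\rho$ whenever $\rho$ has a root vanishing on $\sigma$.*

*(ii) If $X$ is nondegenerate and $\operatorname{Aut}(X)$ is transitive on $X$, then so is the group $H$ generated by the root subgroups.*

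**Proof.** (i) The torus orbit $O_\sigma$ is the image of the set where exactly the variables indexed by $\sigma(1)$ vanish. A root $e$ of $\rho$ moves such a point if and only if $e$ vanishes on $\sigma(1)-\{\rho\}$, and then it varies $x_\rho$ freely. In that case $\sigma(1)-\{\rho\}$ spans a face $\sigma'$ of $\sigma$, and the orbit of the root subgroup meets exactly $O_{\sigma'}$ and $O_{\sigma'+\rho}$. This describes the tame orbits, and Corollary 3.5 applies.

(ii) By the proof of Corollary 3.5, $\operatorname{Tame}^0(X)=TH$ is transitive. So no $D_\rho$ is invariant, and every ray has a root. At $1\in T$, the field given by a root of $\rho$ has value $n_\rho$. These vectors span, so $H$ has an open orbit. This orbit is stable under $T$, which normalizes $H$. Hence it is all of $X$. ∎

## §4. Algebraic Groups and Wild Automorphisms

Call $X$ *triangular* if there are no roots $e,e'$ of distinct rays $i,j$ with $e_j>0$ and $e'_i>0$.

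**Theorem 4.1.**

*(i) If $X$ is triangular, then $\operatorname{Aut}(X)=\operatorname{Tame}(X)$.*

*(ii) Let $X$ be nondegenerate. Then $\operatorname{Aut}(X)$ is an algebraic group acting algebraically on $X$ if and only if the number $\nu$ of roots is finite. In that case it is an affine algebraic group of dimension $n+\nu$, and it equals $\operatorname{Tame}(X)$.*

**Proof.** (i) Write $\tau<\rho$ if $\tau$ lies in the support of a root of $\rho$. By triangularity and Lemma 1.2(iii), this is a strict partial order. Let $S_{<\rho}=R[x_\tau:\tau<\rho]$. Each $\Delta_i$ has one element, so by §2 it suffices to show that $\Gamma_1\subset E$.

Let $\phi\in\Gamma_1$. By Lemma 3.4(i), all $J(m)$-blocks have one element. Lemma 3.3 then gives $\xi_t(x_\rho)\in S_{<\rho}$. Since $\frac d{dt}\phi_t(x_\rho)=\phi_t(\xi_t(x_\rho))$, induction on $\rho$ gives $\phi_t(x_\rho)-x_\rho\in S_{<\rho}$. So $\phi$ is the product, in a suitable order, of the maps that send one variable $x_\rho$ to $\phi(x_\rho)$ and fix the others. These lie in $E$ by (1).

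(ii) If $\nu$ is infinite, some ray has infinitely many roots, and their root subgroups commute. Thus $(\mathbb C^k,+)$ acts faithfully on $X$ for every $k$. The orbits of $\operatorname{Aut}(X)$ on powers of $X$ then have unbounded dimension, so the group is not algebraic.

For the converse, we first observe:
$$\text{if }\Omega\ne0\text{ and }X\text{ is not triangular, then two rays have infinitely many roots.}\tag{7}$$
Indeed, let $e,e'$ violate triangularity and let $0\ne m\in\Omega$. Then $m+m_ie$ is nonzero, since it either equals $m$ or is positive on $j$. By Lemma 1.2(ii), $i$ has infinitely many roots, and likewise so does $j$.

So if $\nu$ is finite, then $\Omega=0$ or $X$ is triangular. In both cases $\Gamma=E$. Moreover, every $\phi(x_\rho)$ with $\phi\in\Gamma$ is a combination of $x_\rho$ and the $\chi^ex_\rho$ for roots $e$ of $\rho$. Thus $\Gamma$ acts faithfully on a finite dimensional subspace of $S$ containing the variables. Being generated by connected algebraic subgroups, it is an affine algebraic group. Its dimension is at most $|\Delta(1)|+\nu$, and equality holds because its Lie algebra contains the $\theta_\rho$ and the $\partial_e$. Now apply Theorem 2.1. ∎

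We next treat surfaces. On a nondegenerate surface, the roots of a ray $\rho$ lie on a line in $M$. If there are infinitely many, then by Lemma 1.2(ii) they form a progression $e+\mathbb Na$, where $a\in\Omega$ generates $M\cap\rho^\perp$.

**Theorem 4.2.** *A toric surface $X$ has an automorphism that is not tame if and only if $X$ is nondegenerate and has two rays with infinite sets of roots $e+\mathbb Na$ and $e'+\mathbb Na'$ such that*
$$e+e'-a\in\Omega-\{0\}\qquad\text{or}\qquad e+e'-a'\in\Omega-\{0\}.\tag{8}$$

Affine toric surfaces were treated in [Arzhantsev and Zaidenberg]; see [Selin] for nonnormal ones. [Trushin] solves the corresponding problem for $\mathbb Z$-gradings of $\mathbb C[x,y,z]$. The reduction to two variables and the use of a conjugate in Case 2 below follow his method.

**Proof.** The surfaces $(\mathbb C^*)^2$ and $\mathbb C\times\mathbb C^*$ are triangular. For $\mathbb P^1\times\mathbb C^*$, the group $\Gamma_1$ is trivial and $R$ is Euclidean, so every automorphism is tame by §2. By Corollary 3.5(iii), Theorem 4.1(i) and (7), we may now assume that $X$ is nondegenerate and that two rays, labelled $1$ and $2$, have the roots $e+\mathbb Na$ and $e'+\mathbb Na'$. Call their variables $x$ and $y$.

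Let $\Gamma'\subset\Gamma$ be the subgroup fixing all other variables. Let $E'\subset\Gamma'$ be generated by the scalings of $x,y$ and the root subgroups of the two rays. If no other ray has a root, then (1) shows that $\Gamma$ only rescales the other variables. In that case $\Gamma=E$ if and only if $\Gamma'=E'$.

*Case 1: $n_2=-n_1$.* Here $a=a'$, $\Omega=\mathbb Na$, and $e+e'=ka$ for some $k\ge0$. Condition (8) says that $k\ge2$. Put $t=\chi^a$.

A root of a third ray must vanish on $n_1$, so it equals $-a$, and this forces $X=\mathbb P^1\times\mathbb C$. There $k=0$, the third variable is $t$, and all automorphisms of $\mathbb C[t]$ come from $E$. So in all cases it suffices to show that $\Gamma'=E'$ exactly when $k\le1$.

By (1), acting on the pair $(x,\chi^ex)$ identifies $\Gamma'$ with the group of matrices
$$\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in GL_2(\mathbb C[t]),\qquad t^k\mid\gamma.$$
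The subgroup $E'$ is generated by the diagonal and elementary matrices of this form. For $k=0$, the Euclidean algorithm gives $\Gamma'=E'$. It also works for $k=1$: reduce $\gamma$ when $\deg\gamma>\deg\alpha$, and reduce $\alpha$ otherwise. For $k\ge2$, the class of $\alpha$ modulo $t^2$ is multiplicative and lies in $\mathbb C^*$ on $E'$. So $E'$ does not contain
$$\begin{pmatrix}1-t&-1\\ t^k&1+t+\dots+t^{k-1}\end{pmatrix}.\tag{9}$$

*Case 2: $n_1,n_2$ are independent.* Embed $M$ in $\mathbb Z^2$ by $m\mapsto(m_1,m_2)$, and let $d$ be the index. Then
$$a=(0,d),\quad a'=(d,0),\quad e=(-1,p),\quad e'=(q,-1)$$
with $p,q\ge0$. Since $a,a'\in\Omega$, all rays lie in the cone spanned by $n_1,n_2$. Thus $\Omega=M\cap\mathbb N^2$, and no other ray has a root. Condition (8) says that $(p-d)q\ge2$ or $p(q-d)\ge2$.

Set the other variables equal to $1$, and grade $\mathbb C[x,y]$ by $\mathbb Z^2/M$. By (1), $\Gamma'$ becomes the group of graded automorphisms $(f,g)$ that, together with their inverses, satisfy $f\in\langle x,y^p\rangle$ and $g\in\langle y,x^q\rangle$.

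Suppose that (8) holds, say $(p-d)q\ge2$. Consider the groups
$$U=\{(x+h(y),\,y):y^{p-d}\mid h\},\qquad U'=\{(x,\,y+h(x)):x^q\mid h\}.$$
They act by substitution on pairs $(f,g)$. If $q\ge2$, nontrivial elements of $U$ send $\{\deg g>\deg f>0\}$ into $\{\deg f\ge\deg g>0\}$, and nontrivial elements of $U'$ do the reverse. If $q=1$, then $p-d\ge2$ and we exchange the roles. By the ping-pong lemma, $U$ and $U'$ generate their free product. The scalings normalize both factors, and they meet $U*U'$ trivially because its elements have unipotent linear part.

Take $u=(x+y^{p-d},y)$ and $w=(x,y+x^L)$, with $L\equiv q \pmod d$ and $L\ge p,q$. Then $uwu^{-1}$ and its inverse are graded and agree with the identity modulo $\langle x,y\rangle^L$. So $uwu^{-1}\in\Gamma'$. It is not in $E'$, since in the reduced word of an element of $E'$, every letter from $U$ has $y^p\mid h$.

Now suppose that (8) fails. We use the Jung–van der Kulk theorem (see [van den Essen, Chapter 5]): if $(f,g)$ is an automorphism that is not affine, then the leading form of one component is a constant times a power of the leading form of the other.

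If $p=0$, then $q=0$, since otherwise $e+e'$ would be a root of ray $2$ preceding $e'$, by Lemma 1.2(iii). Likewise $q=0$ implies $p=0$. In this case $M=\mathbb Z^2$ and $\Gamma'=\operatorname{Aut}\mathbb C[x,y]=E'$.

Otherwise $1\le p,q\le d+1$, and $p,q$ are not both $d+1$. Hence every $(-1,k)$ or $(k,-1)$ in $M$ with $k\ge2$ is a root, and if $(-1,1)\in M$, then one of $\pm(-1,1)$ is a root. Let $(f,g)\in\Gamma'$ be nonlinear. If the leading form of $f$ is proportional to the $k$th power of that of $g$, then homogeneity gives $(-1,k)\in M$, and similarly with the roles reversed. So an element of a root subgroup lowers $\deg f+\deg g$. We end with a linear map whose nonzero off-diagonal entries correspond to roots, and this lies in $E'$. ∎

The last two examples show that the hypotheses on $F$ in §3 cannot be dropped.

**Example 4.3.** Let $X$ be the smooth surface with rays $(0,1),(1,2),(1,1),(1,0),(0,-1)$ and the four cones between consecutive rays. This is Case 1, with $a=(1,0)$, $e=(2,-1)$, $e'=(0,1)$ and $k=2$. The first cone gives a chart $\mathbb C^2$ with coordinates $t=\chi^a$ and $s=\chi^{-e}$. The automorphism (9) is
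$$\phi(t,s)=\Bigl(t,\ \frac{(1-t)s-1}{t^2s+1+t}\Bigr).$$

Modulo $t^2$, every element of $\operatorname{Tame}^0(X)$ has the form $(ct,\,c's+b(t))$ with $c,c'$ constant, while the coefficient of $s$ in $\phi$ is $1-2t$. The other tame automorphisms exchange the disjoint divisors of the rays $(1,2)$ and $(1,0)$. So no tame automorphism agrees with $\phi$ on the finite subscheme $t^2=s^2=0$.

Moreover, every automorphism of $X$ preserves $\mathbb C(t)$ and acts on $s$ by a Möbius transformation. It is therefore determined by its restriction to the three curves $s=0,1,2$. So no tame automorphism agrees with $\phi$ on this reduced, noncomplete curve.

**Example 4.4.** For $n\ge3$, let $X=(\mathbb C^3/\mu_5)\times\mathbb C^{n-3}$, where $\mu_5$ acts on $x,y,z$ with weights $1,3,4$. Then $S$ is a polynomial ring in $n$ variables, graded by $\mathbb Z/5$. With $w=x^2+yz$, Nagata's automorphism
$$x\mapsto x+zw,\qquad y\mapsto y-2xw-zw^2,\qquad z\mapsto z,$$
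extended by the identity, lies in $\Gamma$.

Let $I$ be generated by the monomials $\chi^ex_\rho$, where $x_\rho$ is one of $x,y,z$ and $e$ is a root of $\rho$. This ideal is generated by monomials in $x,y,z$, and each generator of $E$ merely rescales $x,y,z$ modulo $I$. So $E$ preserves $I$, and all its elements rescale $x,y,z$ modulo $I$.

The divisors $1,x,x^2,z,xz,x^2z$ of $x^2z$ have degrees $0,1,2,4,0,1$. None has the degree of one of $x,y,z$ without involving that variable, so $x^2z\notin I$. By Theorem 2.1(iii), the induced automorphism of $X$ is not tame. Thus in every dimension $n\ge3$ there is an affine simplicial toric variety with an automorphism that is not tame, and that stays so after taking the product with any affine space.

## References

E. Andersén and L. Lempert, *On the group of holomorphic automorphisms of $\mathbb C^n$*, Invent. Math. **110** (1992), 371–388.

D. Anick, *Limits of tame automorphisms of $k[x_1,\dots,x_N]$*, J. Algebra **82** (1983), 459–468.

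I. Arzhantsev, *Gale duality and homogeneous toric varieties*, Comm. Algebra **46** (2018); arXiv:1701.01985.

I. Arzhantsev and I. Bazhov, *On orbits of the automorphism group on an affine toric variety*, Cent. Eur. J. Math. **11** (2013), 1713–1724.

[ADHL] I. Arzhantsev, U. Derenthal, J. Hausen and A. Laface, *Cox Rings*, Cambridge University Press, 2015.

[AFKKZ] I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch and M. Zaidenberg, *Flexible varieties and automorphism groups*, Duke Math. J. **162** (2013), 767–823.

I. Arzhantsev and S. Gaifullin, *Cox rings, semigroups and automorphisms of affine algebraic varieties*, Sb. Math. **201** (2010), 1–21.

[AKZ] I. Arzhantsev, K. Kuyumzhiyan and M. Zaidenberg, *Flag varieties, toric varieties, and suspensions: three instances of infinite transitivity*, Sb. Math. **203** (2012), 923–949.

I. Arzhantsev and M. Zaidenberg, *Acyclic curves and group actions on affine toric surfaces*, in *Affine Algebraic Geometry*, World Scientific, 2013, 1–41.

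I. Bazhov, *On orbits of the automorphism group on a complete toric variety*, Beitr. Algebra Geom. **54** (2013), 471–481.

W. Bruns and J. Gubeladze, *Polytopal linear groups*, J. Algebra **218** (1999), 715–737.

D. Bühler, *Homogener Koordinatenring und Automorphismengruppe vollständiger torischer Varietäten*, Diplomarbeit, Basel, 1996.

D. Cox, *The homogeneous coordinate ring of a toric variety*, J. Algebraic Geom. **4** (1995), 17–50; with erratum, arXiv:alg-geom/9210008.

M. Demazure, *Sous-groupes algébriques de rang maximum du groupe de Cremona*, Ann. Sci. École Norm. Sup. **3** (1970), 507–588.

A. van den Essen, *Polynomial Automorphisms and the Jacobian Conjecture*, Progress in Math. **190**, Birkhäuser, 2000.

V. Kikteva, *On the connectedness of the automorphism group of an affine toric variety*, Sb. Math. **215** (2024); arXiv:2409.10349.

M. T. Sancho, J. P. Moreno and C. Sancho, *Automorphism group of a toric variety*, arXiv:1809.09070.

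K. Selin, *Automorphism groups of non-normal affine toric surfaces*, arXiv:2606.14234.

I. Shafarevich, *On some infinite-dimensional groups II*, Math. USSR Izv. **18** (1982), 185–194.

I. Shestakov and U. Umirbaev, *The tame and the wild automorphisms of polynomial rings in three variables*, J. Amer. Math. Soc. **17** (2004), 197–227.

A. Trushin, *Gradings allowing wild automorphisms*, arXiv:2103.13731.
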